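# A single-line control system for the flux biases of a superconducting quantum processor

Claude

*Autonomous unpublished manuscript*

## Abstract

We design an on-chip magnetic memory in which any number $N$ of flux-bias stages is programmed through one control line. The circuit has no address decoder, dissipates no static power, and contains $(1+1/k)N+O(k)$ Josephson junctions for any fixed even $k$. We also show that $N$ junctions are necessary. Existing large systems use $O(\log N)$ lines with a powered demultiplexer, or $\Theta(N^{1/3})$ lines with two junctions per stage. We prove correct operation in the resistively shunted junction model, with a fabrication tolerance and a time per flux quantum that are independent of $N$. The constants of the single-line design are impractical, so we also give a version with seven lines, two junctions per stage, and a proven current margin of 7% of the critical current.

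## I. Introduction

A superconducting quantum processor needs several independent flux biases per qubit, and a large one cannot have a wire for each. Johnson *et al.* [1] stored the biases on chip in flux digital-to-analog converters (DACs). They loaded 64 two-stage DACs through single flux quantum demultiplexer trees, using six address lines and two power lines.

Later systems trade lines against junctions and heat. Because the trees dissipate static power, Bunyk *et al.* [2] replaced them with XYZ addressing, which has two junctions per stage and $\Theta(N^{1/3})$ lines. A refinement controls 401,408 stages with 185 lines [3]. Boyd *et al.* [4] demonstrated one-junction cells and proposed an array with $2\sqrt N$ lines, noting that a multiplexer could feed these lines. Hu *et al.* [5] observed that adding a shift register to a routing tree makes the line count constant. Both suggestions add separate logic with its own data and clock or power inputs. A multiplexer for the array must also drive loads that grow with $N$.

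We show that the junctions of the DACs can do the addressing themselves. The design has three parts.

The first part is a ladder holding a single flux quantum, or fluxon, whose position is the address. This descends from the flux shuttle [6] and from ac-biased shift registers [7]. Global pulses also steer a marker in Lloyd's quantum computer [8] and a domain wall in a chain of mechanical bistable elements [9].

The second part is new, to our knowledge. Each rung of the ladder is a series stack of junctions, all but one of which are shunted by storage inductors. If the fluxon crosses a rung through one junction and returns through another, it leaves a quantum in storage. The same junctions therefore carry the address and write the data. Pumping by two successive phase slips is used for an individual stage in Ref. [2], and we recall that Northrop Grumman patents on flux-shuttle current sources charge an inductor with a circulating fluxon.

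The third part selects the junction through which the fluxon passes. With one line we use pulse height and length: a short, high pulse switches a strong, fast element before a weak, slow one can respond. Piñan Basualdo and Gorissen [10] used this principle to control bistable elements from one input, with a range of time scales that grows with the number of elements. Here the fluxon supplies the address, so a fixed number of time scales serves every $N$.

**Table I.** Resources for $N$ DAC stages. Global analog lines for running the processor are not counted.

| Scheme | Lines | Junctions per stage | Static power |
|---|---|---|---|
| Demultiplexer tree [1] | $O(\log N)$ | about 10 | while programming |
| XYZ [2,3] | $\Theta(N^{1/3})$ | 2 | none |
| Row-column array, proposed [4] | $2\sqrt N$ | 1 | none |
| Shift register, proposed [5] | $O(1)$ | 1, plus tree and register | depends on logic |
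| **Theorem 1** | **1** (or 2, with slow pulses) | $1+1/k+O(k/N)$ | none |
| **Theorem 2** | **7** | 2 | none |
| Lower bound | 1 | 1 | |

Section II sets out the requirements and lower bounds. Section III describes the circuit, and Section IV proves that it works and lists its costs. Section V concludes.

All results are analytical; nothing was fabricated or simulated. We use lumped circuits with overdamped junctions and bounded noise. Junction capacitance, propagation along the lines, and thermal or quantum activation are outside the model.

## II. Requirements on the Magnetic Memory

### A. Precision and range

A *stage* is a storage inductor holding $q$ flux quanta, with $|q|\le m$. Its output flux is proportional to its current. A *setting* is a choice of $q$ for all $N$ stages. Every setting must be reachable, with each output within a small fraction of a step of its nominal value. Stages can be combined into coarse and fine pairs, or used to set the gain of a time-dependent signal, as in Ref. [1].

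### B. Number of junctions

**Proposition.** *Suppose a circuit consists of $J$ junctions and linear elements, with $N$ outputs that are linear in its inductor currents. If, with the lines idle, each output can be set above or below a fixed level independently of the others, then $J\ge N$.*

*Proof.* In equilibrium, fluxoid quantization makes the inductor currents affine functions of the $J$ junction phases, taken as real numbers. The output vector $o$, measured from the fixed levels, thus lies in an affine space of dimension at most $J$. If $J<N$, some $v\ne0$ has $v\cdot o$ constant on this space. But $v\cdot o>0$ when the signs of $o$ agree with those of $v$, and $v\cdot o<0$ when they are opposite. ∎

### C. Programming constraints

With $A$ distinct pulses, sequences of length at most $P$ reach at most $(A+1)^P$ settings. Some setting therefore needs

$$P\ge \frac{N\log(2m+1)}{\log(A+1)} \tag{1}$$

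pulses. For a fixed set of pulses, a count linear in $N$ is the best possible. We require such a count, with a pulse duration and a fabrication tolerance that do not worsen as $N$ grows.

## III. Architecture of the Magnetic Memory

### A. Ladder of DAC stages

We measure current in units of a reference critical current $I_0$, flux in units of $\Phi_0/2\pi$, and inductance in units of $\Phi_0/2\pi I_0$.

```
 rail ──────●────── ℓ ──────●────── ℓ ──────●──────
            ├──┐            ├──┐            ├──┐
   i = 2    X  λ            X  λ            X  λ
            ├──┤   fluxon   ├──┤            ├──┤
   i = 1    X  λ     Φ0     X  λ            X  λ
            ├──┘            ├──┘            ├──┘
   i = 0    X               X               X
 ground ────┴───────────────┴───────────────┴──────
         rung j−1         rung j         rung j+1
```

**Figure 1.** The ladder for $k=2$. Each X is a resistively shunted junction and each $\lambda$ is a storage inductor. Transformers to the lines and target devices are omitted.

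The ladder has rungs $j=1,\dots,R$, joined by rail inductors $\ell$ (Fig. 1). Each rung has $n=k+1$ junctions in series, with phases $\varphi_{ji}$, $i=0,\dots,k$, and total phase $\Psi_j=\sum_i\varphi_{ji}$. Junctions $i\ge1$ are shunted by storage inductors $\lambda$. Put $\chi_0=0$ and $\chi_i=1$ for $i\ge1$.

The lines apply a flux $f_j$ to the loop between rungs $j$ and $j+1$, and a flux $x_{ji}$ to each storage loop. The rail currents are $(\Psi_{j+1}-\Psi_j+f_j)/\ell$ and the storage currents are $(\varphi_{ji}-x_{ji})/\lambda$. Current conservation gives

$$\tau_{ji}\dot\varphi_{ji}=g_{ji}-I_{ji}\sin\varphi_{ji}+\frac1\ell\sum_{j'\sim j}(\Psi_{j'}-\Psi_j)-\chi_i\frac{\varphi_{ji}}{\lambda}+w_{ji}(t). \tag{2}$$

Here $I_{ji}$ is the critical current, $\tau_{ji}$ is proportional to the shunt conductance, and the sum runs over the $d_j$ adjacent rungs. The term $w_{ji}$ collects fabrication errors and noise. The drive is

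$$g_{ji}=(f_j-f_{j-1})/\ell+\chi_ix_{ji}/\lambda ,$$

with $f_0=f_R=0$ for open ends. To produce a desired drive, take $f_j=\ell\sum_{j'\le j}g_{j'0}$ and $x_{ji}=\lambda(g_{ji}-g_{j0})$. In all our designs $g_{j0}$ is periodic in $j$ with zero mean, so the mutual inductances are bounded independently of $N$.

The only resistors are the shunts. No power is dissipated while the phases are constant.

### B. The fluxon as an address

Write $\varphi_{ji}=2\pi q_{ji}+\psi_{ji}$, where the integer $q_{ji}$ counts phase slips and $\psi_{ji}$ is small at rest. For $i\ge1$, $q_{ji}$ is the stored value. Define

$$Q_j=\sum_i q_{ji},\qquad \nu_j=\sum_{j'\sim j}(Q_{j'}-Q_j).$$

The ladder holds one fluxon when $Q_j=1$ to the left of some loop and $Q_j=0$ to its right. Then $\nu=+1$ on the rung just right of the fluxon, $\nu=-1$ on the rung just left of it, and $\nu=0$ elsewhere.

By Eq. (2), the fluxon adds a current $2\pi\nu_j/\ell$ to rung $j$. A pulse that brings a whole class of junctions close to threshold can therefore switch only the one next to the fluxon.

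The *move* $F_{ji}$ takes the fluxon rightward across rung $j$ through junction $i$, raising $q_{ji}$ by one. The move $B_{ji}$ takes it leftward, lowering $q_{ji}$ by one. Algorithm 1 builds any setting from these moves.

> **Algorithm 1. Programming.**
>
> **Input:** the desired changes $\Delta q_{ji}$. The fluxon starts just left of the first rung used for storage.
>
> For each storage rung $j$, from left to right:
> 1. For each $i\ge1$ with $\Delta q_{ji}>0$, repeat $(F_{ji},B_{j0})$ a total of $\Delta q_{ji}$ times.
> 2. For each $i\ge1$ with $\Delta q_{ji}<0$, repeat $(F_{j0},B_{ji})$ a total of $|\Delta q_{ji}|$ times.
> 3. Apply $F_{j0}$.
>
> Return the fluxon to its starting loop by moves $B_{j0}$.

### C. Drive with one or two lines

Let $k\ge2$ be even and let $\lambda=4m\ell$. Take $R$ to be the least multiple of four with $k(R-2)\ge N$, so that $R<N/k+6$. The ends are open, and rungs $1$ and $R$ store nothing.

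The junctions form $2n$ classes, labeled by $i$ and the parity of $j$. Each pulse selects one class. If that class has critical current $I$, the pulse height is

$$D=I+(a+2b)/\ell . \tag{3}$$

The constant $b$ is given below. The trim $a$, with $|a|\le3\pi$, determines the operation.

**One line.** Number the classes $p=1,\dots,2n$. Give class $p$ the critical current $2^p$ and the time constant $\tau_p=\ell^{3(2n-p)}$. A line signal $X$, coupled to every second rail loop, produces

$$g_{ji}=(-1)^jX .$$

To select class $p$, apply a rectangular pulse $X=\pm D$ of length $\ell^2\tau_p$, then wait for a time $\ell^2\tau_1$. Set

$$b=\frac\pi2+\sum_{p'>p}\arcsin 2^{p-p'} . \tag{4}$$

**Two lines.** All junctions have $I=\tau=1$. Line signals $X$ and $Y$ produce

$$g_{ji}=X\cos\theta_{ji}+Y\sin\theta_{ji},\qquad \theta_{ji}=\frac{2\pi i}{n}+\frac{\pi j}{2}.$$

To select the class of junction $(j,i)$, apply $(X,Y)=\pm Du(t)(\cos\theta_{ji},\sin\theta_{ji})$. The envelope $u$ rises linearly from 0 to 1, holds, falls linearly, and waits at 0. Each of these four parts lasts a time $T\ge\ell^2$. Set $b=\pi/2n$.

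Since $\arcsin x\le\pi x/3$ on $[0,1/2]$, both designs have

$$\pi/2n\le b\le5\pi/6 . \tag{5}$$

### D. Drive with seven lines

More lines allow wider margins. Take $k=1$, $R=N$, $\ell=20$ and $I_{ji}=1$. Ground each end of the rail through one more inductor $\ell$. A dc line applies $\Phi_0$ to the first loop and so supplies the fluxon. This is equivalent to adding fixed rungs with $\Psi_0=2\pi$ and $\Psi_{N+1}=0$.

Six pulsed lines, one for each pair $(j\bmod3,\,i)$, produce $g_{ji}=(-1)^jX_{j\bmod3,\,i}$. A move pulses the line of the junction to be crossed, with the polarity that drives that junction in the direction of the move.

Let $\tau$ be the largest junction time constant. The pulse may have any shape with magnitude at most $1.022$, provided it keeps one sign and holds this height for $2100\tau$. All six lines then stay off for $750\tau$.

## IV. Proof of Control Circuit Functionality

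**Theorem 1.** *Fix an even $k\ge2$ and $m\ge1$. There are $\ell$ and $\delta>0$, depending only on $k$ and $m$, such that the following holds for every $N$ and for both the one-line and the two-line ladder. Allow relative errors up to $\delta$ in all critical currents, inductances, mutual inductances and pulse heights, and a factor of two in each time constant.*

1. *The ladder has fewer than $(1+1/k)N+6(k+1)$ junctions. One pulse loads the fluxon into the empty ladder.*
2. *Algorithm 1 changes any known setting into any other with $P\le2\sum|\Delta q_{ji}|+2N/k+8$ pulses. Each pulse causes exactly one phase slip. Output errors are $O(1/\ell)$ of a step, and $\ell$ may be taken arbitrarily large.*
3. *An unknown setting can be reset to zero with $O(mN)$ pulses.*
4. *In the two-line ladder with time-independent errors, Algorithm 1 dissipates a total heat $O(P(1+N/T))\,I_0\Phi_0$.*

**Theorem 2.** *For every $N$ and arbitrary shunt resistances, the seven-line ladder executes Algorithm 1 in $2\sum|\Delta q_{j1}|+2N$ pulses, provided that at all times*

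$$|w_{ji}|+\chi_i\,(2\pi m+1.6)/\lambda\le0.07 . \tag{6}$$

*At rest every output is within 2.4% of a step of its nominal value, or 6.9% next to the fluxon.*

Subsections A to C prove Theorem 1, and Subsection D proves Theorem 2. In A and B, implied constants depend only on $k$ and $m$, and $\ell$ is large compared with them.

### A. Selecting a single junction

Put $\epsilon=\pi/[4(n+m)]$. During a pulse we measure $\psi$ from the counts $q$ that held before it. These satisfy $|\nu_j|\le1$, and $|q_{ji}|\le m$ for $i\ge1$.

While every $|\psi|\le3\pi$, all branch currents are $O(1)$, so relative errors $\delta$ give $w=O(\delta)$. Choose $\delta$ so that $|w|\le\epsilon/4\ell$. Equation (2) then has the form

$$\tau\dot\psi=\hat g-I\sin\psi+\xi,\qquad|\xi|\le K/\ell . \tag{7}$$

Here $K$ is a constant and $\hat g$ is the drive without the $1/\ell$ correction in Eq. (3). The bounds below keep every $|\psi|\le5\pi/2$. By continuity, Eq. (7) therefore holds throughout.

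We say the ladder is *at rest* if the lines are off and every junction has $|\psi|<\pi/2$ and $I|\sin\psi|\le2K/\ell$.

For a junction in the selected class, let $s=\pm1$ be the sign of its drive and let $y=s\psi$. Define its excess over threshold by

$$h=a+2\pi s\nu_j+(2-d_j)\,b-\chi_i\,\frac{\pi(4sq_{ji}+1)}{8m}, \tag{8}$$

and put $\kappa=d_j+\chi_i/4m$, so that $1\le\kappa\le9/4$.

**Lemma 1.** *During a pulse that starts from rest, every unselected junction has $|\psi|$ bounded away from $\pi/2$. At full pulse height, every selected junction obeys*

$$\tau\dot y=I(1-\sin y)+\frac{h-\kappa(y-\pi/2)+\eta}{\ell},\qquad|\eta|\le\frac\epsilon2 . \tag{9}$$

*With two lines, Eq. (9) holds with "$\le$" during the ramps. With one line, it holds after an initial transient in which $y=O(1/\ell)$.*

*Proof for one line.* Let class $p$ be selected. A junction of class $p'<p$ has time constant at least $\ell^3\tau_p/2$ and net current $O(1)$. Its phase therefore remains $O(1/\ell)$ during the pulse.

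A junction of class $p'>p$ is driven to at most half its critical current. By Eq. (7), it stays within $|\psi|\le\pi/4$ and settles exponentially to $\pm\arcsin2^{p-p'}+O(1/\ell)$. This takes a time $O(\tau_{p'}\log\ell)\le\tau_p/\ell$, during which a selected phase moves by $O(1/\ell)$.

Adjacent rungs have opposite drives and together contain each class once. After the transient, Eq. (4) thus gives, for a selected rung $j$ and either neighbor $j'$,

$$s(\Psi_{j'}-\Psi_j)=2\pi s(Q_{j'}-Q_j)-(y-\pi/2+b)+O(1/\ell). \tag{10}$$

Substituting Eqs. (3) and (10) and $\lambda=4m\ell$ into Eq. (2) gives Eq. (9), with $\eta=s\ell w+O(1/\ell)$.

*Proof for two lines.* Since $n$ is odd, the angles of different classes differ by nonzero multiples of $\pi/2n$ modulo $\pi$. An unselected junction therefore has $\hat g=cu$ with $|c|\le\cos(\pi/2n)$. For $z=\sin\psi-cu$, Eq. (7) gives

$$\tau\dot z=(\xi-z)\cos\psi-\tau c\dot u .$$

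While $|z|\le2K/\ell$, $\cos\psi$ exceeds a positive constant. Also $|\dot u|\le\ell^{-2}$. Hence $\dot z$ points inward at $|z|=2K/\ell$, and $\psi=\arcsin(cu)+O(1/\ell)$ throughout.

In a rung adjacent to a selected rung, the values of $c$ are $\sin(2\pi r/n)$, $r=0,\dots,k$, up to a common sign. Their arcsines cancel in pairs. In the selected rung, the unselected phases sum to $s\Theta(u)+O(1/\ell)$, where

$$\Theta(u)=\sum_{r=1}^{k}\arcsin\!\Big(u\cos\frac{2\pi r}{n}\Big),\qquad
\Theta(1)=2\sum_{r=1}^{k/2}\Big(\frac\pi2-\frac{2\pi r}{n}\Big)=b-\frac\pi2 .$$

This gives Eq. (10), and hence Eq. (9), at $u=1$. Apart from the error term, $u$ enters $\tau\dot y$ only through $Du-d_j\Theta(u)/\ell$. This expression increases with $u$ because $\Theta'$ is bounded, which proves the inequality for $u<1$. ∎

**Lemma 2.** *Suppose each selected junction has either $h\le-\epsilon$ or $\epsilon\le h\le3\pi/2$. Then the pulse changes $q$ to $q+s$ for those with $h>0$, changes no other count, and leaves the ladder at rest.*

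*Proof.* By Eq. (7), $\dot y>0$ at $y=-1$ and at $y=2\pi-1$, whatever the pulse height.

Suppose $h\le-\epsilon$, and let $\gamma=(\epsilon/4I\ell)^{1/2}$. At $y=\pi/2-\gamma$, Lemma 1 gives

$$\ell\tau\dot y\le\epsilon/8-\epsilon+\kappa\gamma+\epsilon/2<0 .$$

So $y$ stays in $[-1,\pi/2-\gamma]$.

Suppose instead that $\epsilon\le h\le3\pi/2$. At $y=5\pi/2$ we have $\ell\tau\dot y\le3\pi/2-2\pi+\epsilon/2<0$, so the junction cannot slip twice. At full height, $\tau\dot y\ge\epsilon/2\ell$ for $y\le\pi/2$. For $z=y-\pi/2\in[0,3\pi/2]$ we have $1-\cos z\ge z^2/25$, and so

$$\tau\dot y\ge\frac{z^2}{25}-\frac{\kappa z}{\ell}+\frac{\epsilon}{2\ell}\ge\frac{\epsilon}{2\ell}-\frac{32}{\ell^2}\ge\frac{\epsilon}{4\ell}.$$

Thus $y$ reaches $2\pi$ in a time $O(\ell\tau)$, which is shorter than the hold. It then stays in $[2\pi-1,5\pi/2]$.

When the drive is off, every phase lies within $\pi/2$ of $2\pi$ times its new count. By Eq. (7), it moves toward that value at speed at least $K/\ell\tau$ until the rest condition holds. This takes a time $O(\ell\tau)$, which is shorter than the wait. ∎

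### B. Loading, programming and reset

Three values of the trim $a$ suffice. In each case the stated values of $h$ follow from Eqs. (5) and (8) and satisfy the hypothesis of Lemma 2.

**Loading: $a=-b/2$.** Start with all counts zero. Select the class of junction $(1,0)$, with $s=+1$ on rung 1. That junction has $d_1=1$ and $h=b/2$. Since $R$ is even, all other selected junctions are interior and have $h=-b/2$. Exactly one fluxon enters, and it stops between rungs 1 and 2. Together with $R<N/k+6$, this proves part 1.

**Move: $a=-\pi$.** Select the class of junction $(j,i)$, where $j$ is an interior rung next to the fluxon. Take $s=+1$ for $F_{ji}$ and $s=-1$ for $B_{ji}$.

If the fluxon is on the side from which the move starts, then $s\nu_j=1$ and $3\pi/8\le h\le3\pi/2$. If it is on the other side, then $s\nu_j=-1$ and $h\le-5\pi/2$, so this junction does not slip.

The other rung next to the fluxon has the opposite parity and is not selected. All remaining selected junctions therefore have $\nu=0$. They have $h\le-\pi/2$ in the interior and $h\le-\pi/6$ on the end rungs. Each move of Algorithm 1 thus causes the intended slip and no other. The algorithm uses $2\sum|\Delta q_{ji}|+2(R-2)$ moves, and $\psi=O(1/\ell)$ at rest. This proves part 2.

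**Conditional move: $a=-2\pi-\pi/8m$.** For a storage junction with $s\nu_j=1$,

$$h=-\pi(2sq_{ji}+1)/4m .$$

Every other selected junction has smaller $h$ than in an ordinary move. The conditional move $F^*_{ji}$ therefore acts exactly when $q_{ji}<0$, and $B^*_{ji}$ acts exactly when $q_{ji}>0$.

> **Algorithm 2. Reset of stage $(j,i)$.**
>
> The fluxon starts just left of rung $j$.
> 1. Repeat $(F^*_{ji},B_{j0})$ a total of $m$ times, then apply $F_{j0}$.
> 2. Repeat $(B^*_{ji},F_{j0})$ a total of $m$ times, then apply $B_{j0}$.

Whenever a conditional move does nothing, the move paired with it also does nothing. The position of the fluxon is therefore known after each pair. Step 1 raises a negative value to zero, and step 2 lowers a positive value to zero. Applying Algorithm 2 to every stage proves part 3.

### C. Heat in the two-line ladder

We now fix $\ell$ and allow constants to depend on it. With time-independent errors, the circuit is a gradient flow for the energy $U(\varphi)-u\,g\cdot\varphi$. Here $U\ge0$ is the undriven Josephson and inductive energy, and $g$ is the vector of drives at full height. The heat of one pulse is

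$$\mathcal E=\int\sum\tau\dot\varphi^2\,dt=-\Delta U-\int\dot u\;g\cdot\varphi\,dt . \tag{11}$$

Let $y_0$ be the phase of the junction that slips. All other phases stay in the cube $|\psi|\le\pi/2-\gamma$. On this cube their Hessian has diagonal entries at least of order $\ell^{-1/2}$ and off-diagonal row sums of order $1/\ell$. It is therefore diagonally dominant, uniformly in $N$.

Freeze $y_0$ and $u$. The proofs of Lemmas 1 and 2 give a box inside the cube on whose boundary the flow of the other phases points inward. These phases therefore have an equilibrium $\varphi^*(y_0,u)$, which is unique in the cube by convexity.

Diagonal dominance has two consequences. First, $\|\partial\varphi^*/\partial y_0\|_1=O(1)$, since $y_0$ couples to boundedly many phases. Second, the Euclidean distance of the other phases from $\varphi^*$ is at most a constant times the norm of their energy gradient, and so is $O(\|\dot\varphi\|_2)$. Hence

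$$g\cdot\varphi=G(u)+O(1)+O\big(\sqrt N\,\|\dot\varphi\|_2\big)$$

for some function $G$ of $u$ alone.

The term $G$ contributes nothing to Eq. (11), because $u$ returns to zero. Using $\int|\dot u|\,dt=2$, $\int\dot u^2dt=2/T$ and the Cauchy–Schwarz inequality, we obtain

$$\mathcal E\le-\Delta U+O(1)+O\big(\sqrt{N\mathcal E/T}\big)\le-\Delta U+O(1+N/T)+\mathcal E/2 .$$

Now sum over the $P$ pulses. The terms $\Delta U$ telescope, and at rest $U=O(N)=O(P)$. This proves part 4 and completes Theorem 1. ∎

### D. Operating margins of the seven-line ladder

We confine the phases to a box, that is, to one interval for each $\psi$. In all the boxes below, a storage junction has $|\varphi|\le2\pi m+1.6$. By Eq. (6) we may absorb its storage current into $w$ and assume $|w|\le0.07$.

The two junctions of a rung are then interchangeable, and we call each the *partner* of the other. The reflection $(j,\varphi)\to(-j,-\varphi)$ exchanges forward and backward moves, so it suffices to treat one forward move.

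At an upper wall $\psi=x$ of a box, Eq. (2) gives $20\tau_{ji}\dot\psi\le Z-H(x)$, where

$$H(x)=20\sin x+2x,$$

$$Z=1.4+(20g_{\max}+2\pi\nu_j)+\sum_{\text{adjacent rungs}}(\text{upper walls})-2\,(\text{lower wall of partner}). \tag{12}$$

Here $g_{\max}$ is the largest drive on that junction. At a lower wall $\psi=-x$, the same bound applies with the signs of $\psi$, $g$ and $\nu$ reversed. If $Z<H(x)$ at every wall, no trajectory leaves the box. All our intervals contain zero, so the fixed end rungs, which have $\psi=0$, need no separate treatment.

**Rest.** The *rest box* has intervals $[0,0.43]$ on the rung right of the fluxon, $[-0.43,0]$ on the rung left of it, and $[-0.15,0.15]$ elsewhere. With the pulsed lines off, the walls at distances $0.43$, $0$ and $0.15$ have $Z\le7.99$, $-2.86$ and $2.86$. The corresponding values of $H$ are at least $9.19$, $0$ and $3.28$. The rest box is therefore invariant.

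**Confinement during a pulse.** Renumber the rungs so that the fluxon is to cross rung 0 from the left. Then $\nu_0=1$ and $\nu_{-1}=-1$. The drive lies in $[0,1.022]$ on one junction of each rung $j\equiv0\pmod 6$, and it has the opposite sign for $j\equiv3$.

Table II defines a box that contains the rest box. Rungs $j\equiv3$ take the negatives of the generic intervals for $j\equiv0$. Rungs $j\equiv\pm2$ take the negatives of those for $j\equiv\pm1$. The neighbor terms $2.61=1.75+0.86$ and $1.32=0.40+0.92$ are worst cases, attained after sign reversal at $j=-2$ and $j=2$.

**Table II.** Walls of the box for a forward move. The three middle columns are the last three terms of Eq. (12). Values of $Z$ are rounded up and values of $H$ are rounded down.

| Rung, junction | Wall | Drive and fluxon | Neighbors | Partner | $Z$ | $H$ |
|---|---|---|---|---|---|---|
| generic $j\equiv0$, driven | $+1.60$ | 20.44 | 0.80 | 0.50 | 23.14 | 23.19 |
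| | $-0.15$ | 0 | 0.60 | 0.30 | 2.30 | 3.28 |
| generic $j\equiv0$, partner | $+0.15$ | 0 | 0.80 | 0.30 | 2.50 | 3.28 |
| | $-0.25$ | 0 | 0.60 | 3.20 | 5.20 | 5.44 |
| generic $j\equiv\pm1$, both | $+0.20$ | 0 | 2.61 | 0.30 | 4.31 | 4.37 |
| | $-0.15$ | 0 | 1.32 | 0.40 | 3.12 | 3.28 |
| $j=-1$, both | $+0.20$ | $-2\pi$ | $2\pi+1.68$ | 0.86 | 3.94 | 4.37 |
| | $-0.43$ | $2\pi$ | 0.92 | 0.40 | 9.01 | 9.19 |
| $j=1$, both | $+0.46$ | 0 | $2\pi+1.68$ | 0.30 | 9.67 | 9.79 |
| | $-0.15$ | 0 | 0.92 | 0.92 | 3.24 | 3.28 |
| $j=0$, partner | $+0.43$ | $2\pi$ | 1.32 | 0 | 9.01 | 9.19 |
| | $-0.52$ | $-2\pi$ | 1.16 | $4\pi+1.90$ | 10.75 | 10.97 |
| $j=0$, driven | $2\pi+0.95$ | $20.44+2\pi$ | 1.32 | 1.04 | 30.49 | 30.73 |
| | $0$ (lower) | $-2\pi$ | 1.16 | 0.86 | $-2.86$ | 0 |

Every row has $H-Z\ge0.04$. The box is thus invariant for any pulse shape, and only the driven junction of rung 0 can slip.

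**Crossing.** Let $y$ be the phase $\psi$ of that junction. At full height,

$$20\tau_{0i}\dot y\ge20.44-1.4+2\pi-1.16-0.86-H(y)>23.303-H(y).$$

On $[0,2\pi]$ the maximum of $H$ occurs at $y=\arccos(-0.1)$ and is less than $23.242$. Hence $\dot y>0.003/\tau$, and $y$ reaches $2\pi$ within $2100\tau$.

It cannot then fall below $2\pi-0.46$. At that point, even with no drive,

$$20\tau_{0i}\dot y\ge-1.4+2\pi-1.16-0.86-[4\pi-H(0.46)]>0.09 .$$

**Return to rest.** Increase the count of that junction by one, so that its interval becomes $[-0.46,0.95]$. With the lines off, the resulting box and the rest box for the new fluxon position both have $H-Z\ge0.04$ at every wall. All their walls lie at distances in $[0,\pi]$ from zero.

On this range $H$ is concave, while $Z$ is affine in the walls. Every linear interpolation of the two boxes therefore also has $H-Z\ge0.04$. A phase at one of its walls moves inward at speed at least $0.002/\tau$.

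Deform the first box linearly into the second over a time $750\tau$. No wall travels farther than $1.45$, so every wall is slower than $0.002/\tau$ and the state stays inside. It ends in the new rest box, ready for the next move.

**Start.** Begin with all phases zero. While the dc flux rises to $\Phi_0$, use the interval $[-0.15,0.43]$ on the first rung and $[-0.15,0.15]$ elsewhere. The upper and lower walls of the first rung have $Z\le8.29$ and $Z\le2.56$, and all other walls have $Z\le2.86$. This box is invariant, and the same deformation takes it to the rest box.

The output errors at rest are at most $0.15/2\pi$ and $0.43/2\pi$ of a step. This proves Theorem 2. ∎

### E. Summary of performance

For an example of Theorem 2, take $I_0=200\ \mu$A, 33 pH rail inductors, $m=8$, and the 3.9 nH storage inductors of Ref. [1]. Then $\lambda\approx2370$, and the stored current uses $0.022$ of the margin in Eq. (6).

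The remaining $0.048$ would cover errors of ±4.8% in the critical currents alone. Suppose instead that the critical currents, the coupling ratios $M/L$ and the inverse inductances all have relative errors up to $\delta$. In the box of Table II they contribute at most $\delta$, $2.05\delta$ and $0.55\delta$ to $w$. Simultaneous worst-case errors of ±1.3% are therefore allowed.

Seven lines would control the 401,408 stages that need 185 lines in Ref. [3]. As in Ref. [2], there are two junctions per stage and two phase slips per quantum written.

The reduction in lines has the following costs.

- **Tolerance.** Reference [1] measured a standard deviation of 1.2% in a coupling ratio, so our worst-case guarantee does not establish the yield of a large chip in that process. The tolerance proved in Theorem 1 is much smaller, and its one-line pulse length grows at least exponentially with $k$.
- **Time.** Programming is serial, as Eq. (1) requires. With $\tau=10$ ps, loading eight quanta into each of 401,408 stages takes about 0.2 s plus line rise times. Using $z$ separate ladders divides the time by $z$ and multiplies the pulsed lines by $z$.
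- **Heat.** Each pulse displaces a fixed fraction of the junctions. We bound the resulting heat only for two lines, where a constant bound per pulse needs ramp times proportional to $N$.
- **Isolation.** With two or seven lines, the drive passes through the storage inductors. The target devices then see line noise and large programming transients.
- **Faults.** A defective rung may block the fluxon, and accidental slips are not corrected. We have not proved a reset for the seven-line ladder, which must be programmed from a known setting.

## V. Conclusion

In the resistively shunted junction model, one control line suffices to program and reset any number of flux DAC stages. It does so with no static power and with a junction count arbitrarily close to the lower bound of one per stage. The tolerance and pulse length are independent of the size of the memory, and for fixed $k$ and $m$ the number of pulses is optimal up to a constant factor. The trade-off among lines, junctions and static power in Refs. [1–5] is therefore not forced by the circuit equations.

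The seven-line version uses ordinary component values. Widening its margins, routing the fluxon around defects, and testing it in hardware remain open.
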